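\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nor}{\mathcal N}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\title[Invariants of modular knots]{The distribution of linking numbers and Vassiliev invariants of modular knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K16; Secondary 11K50, 37D40, 60F05}

\begin{document}
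\begin{abstract}
We order the modular knots by length and find the joint limit law of their genus, their crossing number and all their Vassiliev invariants. We also find the limit law of the linking number of two modular knots, both when one knot is fixed and when both vary. All these laws are Gaussian. The case of a fixed knot answers a question of Ueki.
\end{abstract}
\maketitle

\section{Introduction}

The unit tangent bundle of the modular surface is the complement of a trefoil in $S^3$. Every primitive hyperbolic conjugacy class $A$ of $\mathrm{PSL}_2(\Z)$ therefore gives an oriented knot $k_A$, namely the corresponding closed orbit of the geodesic flow. Ghys \cite{Ghys} showed that these \emph{modular knots} are the Lorenz knots of Birman and Williams \cite{BW}, and that the linking number of $k_A$ with the trefoil is the Rademacher symbol of $A$. Sarnak \cite{Sarnak} and Mozzochi \cite{Mozzochi} then proved that this number has a Cauchy limit law. Ghys also raised the problem of understanding the linking number of two modular knots. Formulas and algorithms have been given by Duke, Imamo\u glu and T\'oth \cite{DIT}, Simon \cite{Simon}, Rickards \cite{Rickards} and Matsusaka \cite{Matsusaka}. Ueki \cite{Ueki} proved that the linking number with a fixed modular knot equidistributes in residue classes, and asked for its limit law.

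Here we determine how long modular knots link with each other, and how their own invariants are distributed. Let $\ell(A)$ be the length of the closed geodesic attached to $A$. Let $\abs A$ be the length of $A$ as a cyclic word in $L=\begin{psmallmatrix}1&0\\1&1\end{psmallmatrix}$ and $R=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$. We give the set of primitive classes
\[
\mathcal P(T)=\{A:\ \ell(A)\le T\}
\]
the uniform probability measure. We orient $S^3$ so that Lorenz braids are positive, and we write $\Rightarrow$ for convergence in distribution.

The first theorem gives the Gaussian law which Ueki expected, for both of the orderings in the question.

\begin{thm}\label{thm:fixed}
Fix a primitive hyperbolic class $B$. There is $\sigma_B>0$ such that for $A\in\mathcal P(T)\setminus\{B\}$ and $T\to\infty$
\[
\frac{\lk(k_A,k_B)-\frac{3}{2\pi^2}\ell(A)\ell(B)}{\sqrt{\ell(A)}}\Rightarrow\Nor(0,\sigma_B^2).
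\]
If the classes are instead ordered by $\abs A$, there are $\mu_B,\tau_B>0$ such that $(\lk(k_A,k_B)-\mu_B\abs A)/\sqrt{\abs A}\Rightarrow\Nor(0,\tau_B^2)$.
\end{thm}

When both knots are long, their excursions into the cusp interact and the scale of the fluctuations acquires a logarithm. Put
\[
b_T=\frac{6}{\pi^2}\,T\sqrt{\log T},\qquad \lambda(A)=\frac{3}{2\pi^2}\,\ell(A)^2 .
\]

\begin{thm}\label{thm:pair}
For a uniformly random pair of distinct classes $A,B\in\mathcal P(T)$ we have
\[
\frac{\lk(k_A,k_B)-\frac{3}{2\pi^2}\ell(A)\ell(B)}{b_T}\Rightarrow\Nor(0,1).
\]
\end{thm}

Our main result concerns a single knot. Let $g$ denote the Seifert genus and $\operatorname{cr}$ the minimal crossing number. To a real Vassiliev invariant $v$ of order $m\ge2$ we attach, in \eqref{eq:cv} below, an explicit constant $c_v$ and an explicit symmetric piecewise polynomial $\psi_v$ on $[0,1]^2$ with $\iint\psi_v=2mc_v$. Let $(\mathcal G(\psi))_{\psi\in L^2([0,1]^2)}$ be the centred Gaussian family with covariance $\E\,\mathcal G(\psi)\mathcal G(\psi')=\frac12\iint\psi\psi'$.

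\begin{thm}\label{thm:main}
For $A\in\mathcal P(T)$ and $T\to\infty$ we have
\[
\frac{2g(k_A)-\lambda(A)}{b_T}\Rightarrow \mathcal G(2),\qquad
\frac{\operatorname{cr}(k_A)-\lambda(A)}{b_T}\Rightarrow \mathcal G(2),
\]
and, for every real Vassiliev invariant $v$ of order $m\ge 2$,
\[
\frac{v(k_A)-c_v\lambda(A)^m}{\lambda(A)^{m-1}\,b_T}\Rightarrow \mathcal G(\psi_v).
\]
The convergence is joint for any finite set of these invariants.
\end{thm}

The variable $\mathcal G(2)$ has variance $2$. By Cauchy--Schwarz the variance of $\mathcal G(\psi_v)$ is at least $2m^2c_v^2$, so it is positive whenever $c_v\neq0$. For the Casson invariant $v_2$ we have $c_{v_2}=1/24$, and the theorem gives
\begin{equation}\label{eq:casson}
\frac{v_2(k_A)-g(k_A)^2/6}{\lambda(A)\,b_T}\Rightarrow\Nor\Big(0,\frac1{360}\Big),
\end{equation}
asymptotically independently of the normalized genus. See Example \ref{ex:casson}. Thus the genus predicts the Casson invariant to leading order, but not at the scale of the fluctuations.

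\begin{rem}
The constant $3/(2\pi^2)$ is the reciprocal of the volume of the unit tangent bundle, as Arnold's interpretation of helicity suggests. For Anosov flows on closed manifolds, Coles and Sharp \cite{CS} obtained the helicity as a limit of average linking numbers of periodic orbits. Baader and March\'e \cite{BM} used Gauss diagram formulas to find the leading order of Vassiliev invariants along long trajectories of a vector field. We use the same formulas, but we need the next term of the expansion.
\end{rem}

\begin{rem}
We write the linking number as a double sum over two continued fractions, and split off a multiple of $\ell(A)\ell(B)$ \emph{exactly}. What remains has mean zero in each variable separately. A degeneracy of this kind was exploited by Lalley \cite{Lalley} for self-intersections of geodesics on compact surfaces; see also Chas and Lalley \cite{CL}. Our kernel just fails to be square integrable, and this produces both the Gaussian law and the factor $\sqrt{\log T}$. A Vassiliev invariant is an iterated sum over the crossings, and Theorem \ref{thm:main} comes from linearizing this iterated sum.
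\end{rem}

\begin{rem}
Section \ref{sec:knots} expresses crossings in terms of continued fractions. Section \ref{sec:gauss} proves a central limit theorem for the resulting sums under the Gauss measure, and Section \ref{sec:transfer} carries it over to $\mathcal P(T)$. Linking numbers, genus and crossing number are treated in Section \ref{sec:link}, and Vassiliev invariants in Section \ref{sec:vass}. We write $X=\OP(Y)$ when the ratios $X/Y$ are tight as $T\to\infty$.
\end{rem}

\section{Modular knots and continued fractions}\label{sec:knots}

\subsection{The Lorenz braid}
A primitive hyperbolic class $A$ contains a word
\[
R^{a_1}L^{a_2}\cdots R^{a_{n-1}}L^{a_n},\qquad n\text{ even},\quad a_i\ge1,
\]
which is not a proper power. It contains exactly $n/2$ such words, and they are cyclic rotations of one another. We call the $i$th factor the $i$th \emph{syllable}. We extend $(a_i)$ periodically and put $\alpha_i=[a_i;a_{i+1},a_{i+2},\dots]$. The larger eigenvalue of the word is $\alpha_1\cdots\alpha_n$, so
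\begin{equation}\label{eq:length}
\sum_{i=1}^n\log\alpha_i=\frac{\ell(A)}2 .
\end{equation}

By Ghys \cite[\S3.5]{Ghys}, any finite link of modular knots is isotopic to the Lorenz link with the same words. By \cite{BW} this is the closure of the following positive braid. List all shifts of the periodic words in lexicographic order, with $L<R$, and join each sequence to its shift by a strand. Two strands cross at most once. They cross precisely when they are $L\omega\to\omega$ and $R\omega'\to\omega'$ with $\omega>\omega'$, and we draw the first one on top.

The lexicographic order agrees with the order of the points of $(0,\infty)$ coded by the sequences, where $L$ and $R$ act by M\"obius transformations. The strands of a syllable with odd index $j$ end at the points $\alpha_j-l$, $1\le l\le a_j$. The strands of a syllable with even index $i$ end at $1/(\alpha_i-k)$, $1\le k\le a_i$. These two syllables therefore cross $\kappa(\alpha_i,\alpha_j)$ times, where
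\[
\kappa(\alpha,\beta)=\#\{(k,l):\ 1\le k\le\lfloor\alpha\rfloor,\ 1\le l\le\lfloor\beta\rfloor,\ (\alpha-k)(\beta-l)<1\}.
\]
Syllables of equal parity do not cross. The same holds for syllables of two different knots.

For an irrational $\alpha>1$ write $\alpha'=1/\{\alpha\}$, $a=\lfloor\alpha\rfloor$, $a'=\lfloor\alpha'\rfloor$, and define $\beta',b,b'$ from $\beta$ in the same way. Put
\[
\gamma(\alpha)=\log(\alpha\alpha')>\log 2,\qquad
\kappa_0(\alpha,\beta)=\kappa(\alpha,\beta)-\frac6{\pi^2}\gamma(\alpha)\gamma(\beta).
\]
For $i$ even and $j$ odd, with indices read modulo $n$, let
\begin{equation}\label{eq:Z}
H_{ij}=a_i\one_{j=i-1}+a_j\one_{j=i+1},\qquad Z_{ij}=\kappa_0(\alpha_i,\alpha_j)-H_{ij}.
\end{equation}
Arrays of this kind are understood to vanish unless $i$ is even and $j$ is odd.

\begin{prop}\label{prop:exact}
Let $B\ne A$ have complete quotients $\beta_j$. Summing over one period in each index, we have
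\[
\lk(k_A,k_B)-\frac{3}{2\pi^2}\ell(A)\ell(B)=\sum_{i\text{ even}}\sum_{j\text{ odd}}\kappa_0(\alpha_i,\beta_j),
\qquad
2g(k_A)-1-\lambda(A)=\sum_{i,j}Z_{ij}.
\]
Moreover $0\le\operatorname{cr}(k_A)-2g(k_A)\le n/2$.
\end{prop}
\begin{proof}
By \eqref{eq:length} the sum of $\gamma(\alpha_i)$ over either parity class is $\ell(A)/2$. The linking number counts the crossings of $k_A$ over $k_B$, which gives the first formula. A knot which closes a positive braid with $c$ crossings and $s$ strands has $2g=c-s+1$, see \cite{BW}. Here $s=\sum a_i=\sum H_{ij}$, which gives the second formula. By \cite[\S5]{BW} the knot also closes a positive braid on $n/2$ strands, and that braid has $2g+n/2-1$ crossings. Finally $\operatorname{cr}\ge2g$ for every knot.
\end{proof}

\subsection{The kernel}
In this subsection $\alpha$ and $\beta$ are independent, and $1/\alpha$, $1/\beta$ have the Gauss law $dx/((1+x)\log2)$. Thus
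\[
p_k:=\Pb(a\ge k)=\log_2(1+1/k),\qquad \E\log\alpha=\frac{\pi^2}{12\log2}.
\]
A function $f(\alpha,\beta)$ is \emph{degenerate} if its mean in either variable vanishes when the other variable is fixed. Define
\[
\chi_M(a,b)=\sum_{k\le M}(\one_{a\ge k}-p_k)(\one_{b\ge k}-p_k),\qquad
\rho(\alpha,\beta)=\kappa_0(\alpha,\beta)-\chi_\infty(a,b')-\chi_\infty(a',b).
\]
For $h\ge2$ let $\omega_h(\alpha,\beta)$ be the oscillation of $\rho$ over all pairs whose entries have the same first $h$ partial quotients as $\alpha$ and $\beta$ respectively. Throughout, $\theta<1$ denotes an absolute constant which may increase from line to line.

\begin{lem}\label{lem:kernel}
The functions $\kappa_0$, $\chi_M$ and $\rho$ are symmetric and degenerate. We have $\rho\ll\gamma(\alpha)\gamma(\beta)$ and $\norm{\omega_h}_2\ll\theta^h$.
\end{lem}
\begin{proof}
The density of $\beta$ is $1/(\beta(\beta+1)\log 2)$. Summing over $l$, the positive points $\beta-l$ with $l\ge1$ have intensity $ds/((1+s)\log2)$. Hence
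\[
\E_\beta\,\kappa(\alpha,\beta)=\sum_{k=1}^{a}\log_2\Big(1+\frac1{\alpha-k}\Big)=\frac{\gamma(\alpha)}{\log 2}.
\]
Since $\E\gamma=\pi^2/(6\log2)$, the kernel $\kappa_0$ is degenerate. This is clear for $\chi_M$, and it follows for $\rho$.

If $(\alpha-k)(\beta-l)<1$, then $k=a$ or $l=b$. Counting the two cases gives
\begin{equation}\label{eq:kappa}
\kappa(\alpha,\beta)=\min\big(b,\lceil\alpha'-\{\beta\}\rceil\big)+\min\big(a,\lceil\beta'-\{\alpha\}\rceil\big)-1 .
\end{equation}
Also
\begin{equation}\label{eq:chi}
\chi_\infty(a,b)=\min(a,b)-\log_2(a+1)-\log_2(b+1)+\sum_kp_k^2 .
\end{equation}
These two formulas give the bound on $\rho$.

Now fix $h$ partial quotients of each variable. The terms $\chi_\infty$ are then constant, and $\alpha,\alpha',\beta,\beta'$ vary by $O(2^{-h})$. So $\gamma(\alpha)\gamma(\beta)$ varies by $O(2^{-h}\gamma(\alpha)\gamma(\beta))$. By \eqref{eq:kappa}, $\kappa$ varies by $O(1)$, and it is constant unless $\alpha'-\{\beta\}$ or $\beta'-\{\alpha\}$ is within $O(2^{-h})$ of an integer. That event has probability $O(2^{-h})$, because $\{\alpha\}$ and $\{\beta\}$ have bounded densities.
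\end{proof}

Put $\norm f_*^2=\E_\alpha(\E_\beta\abs f)^2$. The indicators $\one_{a\ge k}$ and $\one_{a\ge l}$ have covariance $p_{\max(k,l)}-p_kp_l$. Squaring and summing, we get for $1\le M\le M'$
\begin{equation}\label{eq:norms}
\norm{\chi_M}_2^2=\frac{2\log M}{\log^22}+O(1),\qquad
\norm{\chi_{M'}-\chi_M}_2^2\ll1+\log\frac{M'}M,\qquad \norm{\chi_M}_*\ll1 .
\end{equation}
The last bound holds because $\E_b\abs{\chi_M(a,b)}\le2\sum_kp_k\abs{\one_{a\ge k}-p_k}\ll\log 2a$.

\section{Bilinear sums of partial quotients}\label{sec:gauss}

In this section $(a_i)_{i\ge1}$ is a \emph{Gauss sequence}, that is, the stationary sequence of partial quotients under the Gauss law, and $\alpha_i$ are its complete quotients. We use the classical $\psi$-mixing property \cite[\S1.3]{IK}. If $E$ depends on $a_1,\dots,a_i$ and $F$ depends on $a_{i+d},a_{i+d+1},\dots$, with $d\ge1$, then
\begin{equation}\label{eq:mix}
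\Pb(E\cap F)=\Pb(E)\Pb(F)\big(1+O(\theta^d)\big).
\end{equation}
In particular the joint law of boundedly many disjoint blocks of digits is at most a constant times the product of their laws.

To treat one knot and two knots together, we let indices range over two independent Gauss sequences. We put $\abs{i-j}=\infty$ for indices in different sequences.

\subsection{Second moments}
\begin{lem}\label{lem:second}
Let $I,J$ be finite sets of indices, and let $\abs{w_{ij}}\le1$ be real weights supported on $I\times J$.
\begin{enumerate}[label=(\roman*)]
\item Let $f$ be degenerate and depend on $h$ digits of each variable. Assume $w_{ij}=0$ for $\abs{i-j}<h$. Then
\[
\E\Big(\sum w_{ij}f(\alpha_i,\alpha_j)\Big)^2\ll h^2\norm f_2^2\abs I\abs J .
\]
\item If in addition $h=1$, $f$ is symmetric and $\norm f_*\ll1$, this expectation equals
\[
\norm f_2^2\Big(\sum w_{ij}(w_{ij}+w_{ji})+O(\min(\abs I,\abs J))\Big)+O(\abs I\abs J).
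\]
\item If $w_{ii}=0$ for all $i$, then $\E\big(\sum w_{ij}\rho(\alpha_i,\alpha_j)\big)^2\ll\abs I\abs J$.
\end{enumerate}
\end{lem}
\begin{proof}
Expand the square as a sum over $(i,j,i',j')$. For each of the four indices take its distance to the nearest of the other three, and let $d$ be the largest of these distances. If $d\le D$, the four indices split into two pairs at distance at most $D$. So there are $O((D+1)^2\abs I\abs J)$ tuples with $d\le D$.

Each term is $O(\norm f_2^2)$ by Cauchy--Schwarz. Suppose $d>h$, and consider an index which realizes $d$. Replace its block of $h$ digits, the relevant digits to its left, and those to its right by three independent copies. The expectation then vanishes, by degeneracy. By \eqref{eq:mix} the original term is therefore $O(\theta^{d-h}\norm f_2^2)$. Summing over $d$ proves (i).

For (ii), a term with $\{i,j\}=\{i',j'\}$ equals $\norm f_2^2(1+O(\theta^{\abs{i-j}}))$. Every other term involves at least three distinct digits, so the preceding argument applies to it with $\norm f_*$ in place of $\norm f_2$.

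For (iii), let $\rho_h$ be the conditional expectation of $\rho$ given $h$ digits of each variable, so that $\rho_0=0$. Write
\[
\rho(\alpha_i,\alpha_j)=\sum_{1\le h\le\abs{i-j}}(\rho_h-\rho_{h-1})(\alpha_i,\alpha_j)+e_{ij}.
\]
If $\abs{i-j}\ge2$, then $\abs{e_{ij}}\le\omega_{\abs{i-j}}(\alpha_i,\alpha_j)$, and the right side depends on two disjoint blocks. Lemma \ref{lem:kernel} gives $\norm{e_{ij}}_2\ll\theta^{\abs{i-j}}$; for $\abs{i-j}=1$ this follows from the pointwise bound on $\rho$. So these terms contribute $O(\min(\abs I,\abs J))$ to the $L^2$ norm. The kernels $\rho_h-\rho_{h-1}$ are degenerate and have norm $O(\theta^h)$. Apply (i) to each of them and use the triangle inequality.
\end{proof}

\subsection{The central limit theorem}
Let $N$ be large and put $M'=N\log N$. For $i$ even and $j$ odd define the truncated array
\[
Z^\circ_{ij}=\rho(\alpha_i,\alpha_j)+\one_{i\ne j+1}\,\chi_{M'}(a_i,a_{j+1})+\one_{j\ne i+1}\,\chi_{M'}(a_{i+1},a_j).
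\]
By Lemma \ref{lem:second} and \eqref{eq:norms}, for all weights $\abs{w_{ij}}\le 1$ on $I\times J$,
\begin{equation}\label{eq:rect}
\E\Big(\sum w_{ij}Z_{ij}^\circ\Big)^2\ll\abs I\abs J\log N .
\end{equation}
Call a function $\varphi(s,t)$ on $[0,1]^2$ \emph{admissible} if it is a polynomial on each of the triangles $s<t$ and $s>t$. Put $\varphi^{\rm sym}(s,t)=\varphi(s,t)+\varphi(t,s)$.

\begin{prop}\label{prop:clt}
If $\varphi$ is admissible and $i,j$ range over the same sequence, then
\[
\frac{\log2}{N\sqrt{\log N}}\sum_{i,j\le N}\varphi\Big(\frac iN,\frac jN\Big)Z^\circ_{ij}\Rightarrow\Nor\Big(0,\frac12\iint(\varphi^{\rm sym})^2\Big).
\]
If $\varphi=1$ and $i,j$ range over different sequences, the limit is $\Nor(0,1)$.
\end{prop}
\begin{proof}
Let $M=Ne^{-\sqrt{\log N}}$. By Lemma \ref{lem:second} and \eqref{eq:norms}, dropping $\rho$ and replacing $M'$ by $M$ changes the sum by $O(N\log^{1/4}N)$ in $L^2$. We are left with
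\[
Q=\sum_{i\ne j}w_{ij}\chi_M(a_i,a_j),
\]
where now $i$ and $j$ have equal parity.

In the first case $w_{ij}=\varphi(i/N,j/N)+O(1/N)$ for all but $O(N)$ pairs of equal parity. Hence
\[
\sum w_{ij}(w_{ij}+w_{ji})=\frac{N^2}4\iint(\varphi^{\rm sym})^2+o(N^2).
\]
In the second case this sum is $N^2/2+o(N^2)$. Also $\E Q=O(N)$ by \eqref{eq:mix}. So Lemma \ref{lem:second}(ii) and \eqref{eq:norms} give the stated variances.

The same lemma lets us approximate $\varphi$ in $L^2$ by step functions. It therefore suffices to prove asymptotic normality when the indices fall into boundedly many classes and $w_{ij}=w_{cc'}$ depends only on the classes $c,c'$ of $i,j$. Put
\[
X_{c,k}=\sum_{i\in c}(\one_{a_i\ge k}-p_k),\qquad Q'=\sum_{c,c'}w_{cc'}\sum_{k\le M}X_{c,k}X_{c',k}.
\]
The difference $Q'-Q$ is a weighted sum of the terms $\chi_M(a_i,a_i)$, and its variance is $O(NM)$ by \eqref{eq:mix}. It remains to show that for each $p\ge3$ the $p$th cumulant of $Q'$ is $o(N^p\log^{p/2}N)$.

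We claim that for $s\ge2$
\begin{equation}\label{eq:cum}
\operatorname{cum}(X_{c_1,k_1},\dots,X_{c_s,k_s})\ll_s \frac N{\max_u k_u}.
\end{equation}
Consider the joint cumulant of indicators $\one_{a_{i_u}\ge k_u}$, and let $d$ be the largest gap between the sorted indices. The cumulant is a combination of products of moments, and each product is at most $p_{\max k_u}$. If $d\ge 1$, the combination vanishes when all moments are factored across the gap. By \eqref{eq:mix} the cumulant is thus $O_s(\theta^dp_{\max k_u})$. Summing over the indices gives \eqref{eq:cum}.

We now use the Leonov--Shiryaev formula for cumulants of products \cite{LS}. It writes the $p$th cumulant of $Q'$ as a sum over $k_1,\dots,k_p\le M$, over the classes, and over those partitions of the $2p$ factors $X$ which connect the $p$ products. Each term is a bounded multiple of the product of the joint cumulants of the parts. Partitions with a singleton contribute nothing.

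The bound in \eqref{eq:cum} is at most $(M/N)^{(s-2)/2}\prod_u(N/k_u)^{1/2}$. So the partitions with a part of size at least three contribute
\[
\ll(M/N)^{1/2}(N\log M)^p=o(N^p).
\]
A connected partition into pairs is a cycle, and contributes $O(N^p\tr\mathbf K^p)$, where $\mathbf K=(1/\max(k,l))_{k,l\le M}$. Schur's test with the vector $(k^{-1/2})$ shows that $\mathbf K$ has bounded operator norm. Hence $\tr\mathbf K^p\ll\tr\mathbf K^2\ll\log M$. Since $p\ge3$, this finishes the proof.
\end{proof}

\section{Random modular knots}\label{sec:transfer}

From now on $A$ is uniform in $\mathcal P(T)$, and its string $(a_1,\dots,a_n)$ is uniform among the $n/2$ possible ones. Put $N_T=6T\log2/\pi^2$. Let $N_1$ and $N$ be the largest even integers not exceeding $N_T-T^{2/3}$ and $N_T-2T^{2/3}$ respectively. Note that $N\sqrt{\log N}/\log2\sim b_T$.

\subsection{Comparison with the Gauss measure}
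The next lemma rests on the standard way of counting reduced quadratic irrationals with Kloosterman sums; compare \cite{Boca}.

\begin{lem}\label{lem:couple}
With probability $1-o(1)$ we have $N_1<n\le N_T+O(T^{2/3})$. For any even integer $s=s(T)$, the law of $(a_{s+1},\dots,a_{s+N_1})$ is within $o(1)$ in total variation of the law of the first $N_1$ terms of a Gauss sequence.
\end{lem}
\begin{proof}
Let $X=2\cosh(T/2)$. Let $\mathcal W$ be the set of all nonempty strings of even length, primitive or not, whose matrix has trace at most $X$. The matrix of a string is $V=\begin{psmallmatrix}q&q'\\p&p'\end{psmallmatrix}$, where $p/q=[0;a_1,\dots,a_n]$. This identifies nonempty even strings with coprime pairs $0<p<q$, and $q'\in(0,q)$ is determined by $pq'\equiv-1\bmod q$. By Weil's bound for Kloosterman sums, the points $(x,y)=(p/q,q'/q)$ equidistribute in the unit square as $q\to\infty$.

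Let $W=\begin{psmallmatrix}Q&Q'\\P&P'\end{psmallmatrix}$ be the matrix of an even string, possibly the empty one. Then
\[
\tr(WV)=q(Q+Q'x+Py+P'xy)+P'/q ,
\]
and $Q'/Q$, $P/Q$, $P'/Q$ lie in $[0,1]$. So, uniformly as $X/Q\to\infty$, the number of strings in $\mathcal W$ with prefix $W$ is asymptotic to
\begin{equation}\label{eq:count}
\frac{3X^2}{\pi^2}\int_0^1\!\!\int_0^1\frac{dy\,dx}{(Q+Q'x+Py+P'xy)^2}=\frac{3\log 2}{\pi^2}X^2\,\mu(W).
\end{equation}
Here $\mu(W)$ is the Gauss measure of the cylinder of $W$. To check the equality, integrate in $y$ and substitute $z=(P+P'x)/(Q+Q'x)$. In particular $\abs{\mathcal W}\sim3X^2\log2/\pi^2$.

For a prefix of length $N_1$ of a Gauss sequence we have $\log Q=\sum_{i\le N_1}\log\alpha_i+O(1)$, and this sum has variance $O(T)$. Hence $\log(X/Q)\asymp T^{2/3}$ for a set of prefixes of Gauss measure $1-o(1)$. By \eqref{eq:count} these prefixes account for a proportion $1-o(1)$ of $\mathcal W$, each with the right weight. After such a prefix there is room for only $O(\log(X/Q))$ further digits. This proves both assertions for the uniform measure on $\mathcal W$ when $s=0$. That measure is invariant under even rotations, so they hold for every $s$.

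Only $O(X\log X)$ strings in $\mathcal W$ are proper powers of even strings. So the primitive strings with $n=N_T+O(T^{2/3})$ represent
\[
(1+o(1))\frac{\abs{\mathcal W}}{N_T/2}\sim\frac{e^T}{T}
\]
classes. By the prime geodesic theorem this is asymptotic to $\abs{\mathcal P(T)}$. Therefore our random string is within $o(1)$ of uniform on $\mathcal W$ in total variation.
\end{proof}

\subsection{The array of crossings}
For an array $Y$ define
\[
\norm Y_\square=\max_{I,J,\pm}\Big\lvert\sum_{i\in I,\ j\in J,\ \pm(j-i)>0}Y_{ij}\Big\rvert,
\]
where $I,J$ range over intervals. For an interval $S$ let $\norm Y_S$ be the same maximum with the extra condition that $I\subseteq S$ or $J\subseteq S$. Fix $0<\delta\le1/6$, and cut $[1,n]$ into consecutive \emph{blocks} of length $\lfloor T^{1-\delta}\rfloor$, the last one possibly shorter. Put $t_i=\sum_{h<i}\log\alpha_h$.

\begin{prop}\label{prop:array}
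Let $Z$ be the array \eqref{eq:Z}, with $1\le i,j\le n$.
\begin{enumerate}[label=(\roman*)]
\item We have $\ell(A)=T+\OP(T^{2/3})$ and $\max_{i\le n+2}\abs{t_i-i\ell(A)/2n}=\OP(T^{2/3})$. Also $\sum\gamma(\alpha_i)^2=\OP(T)$ and $\sum a_i=\OP(T\log T)$.
\item We have $\norm Z_\square=\OP(T\log^3T)$ and, summing over the blocks,
\[
\sum_S\norm Z_S=\OP(T^{1+\delta/2}\log^3T).
\]
\item Jointly for finitely many admissible $\varphi$,
\[
\frac1{b_T}\sum_{i,j}\varphi\Big(\frac in,\frac jn\Big)Z_{ij}\Rightarrow\mathcal G(\varphi^{\rm sym}).
\]
\end{enumerate}
\end{prop}
\begin{proof}
We use repeatedly that a subinterval of $[1,N]$ is a disjoint union of $O(\log N)$ dyadic intervals. For a Gauss sequence this gives
\[
\max_{i\le N}\abs{t_i-i\,\E\log\alpha}=\OP(\sqrt T\log T).
\]
The estimate carries over to $A$ by Lemma \ref{lem:couple}. Since $t_N=T/2-\OP(T^{2/3})$ and $t_{n+1}=\ell(A)/2\le T/2$, the first two claims of (i) follow. The other two hold for $N_1$ terms of a Gauss sequence, and the rotations $s=0$ and $s=N$ cover the whole string.

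\emph{Indices up to $N$.} Couple the string with a Gauss sequence so that the first $N_1$ digits agree with probability $1-o(1)$. Let $Z^\circ$ be the truncated array of that sequence. We claim that
\begin{equation}\label{eq:err}
\sum_{i,j\le N}\abs{Z_{ij}-Z^\circ_{ij}}=\OP(T).
\end{equation}
There are three sources of error. First, the two values of $\rho$ differ by at most $\omega_h$, where $h=\min(\abs{i-j},N_1-N)$; when $h=1$ we use $\rho\ll\gamma\gamma$ instead. The expected total is $O(T)$ by Lemma \ref{lem:kernel} and \eqref{eq:mix}. Second, the diagonal terms omitted from $Z^\circ$ contribute $\chi_\infty(a_i,a_i)-a_i\ll\log2a_i$, by \eqref{eq:chi} and the definition of $H$. Third, with probability $1-o(1)$ the first $N_1$ digits are at most $M'$, and then $\chi_\infty-\chi_{M'}\ll1/M'$. This proves \eqref{eq:err}.

Now apply \eqref{eq:rect} to dyadic rectangles, intersected with either triangle. For every fixed interval $S\subseteq[1,N]$ we obtain
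\begin{equation}\label{eq:max}
\E\norm{Z^\circ}_S^2\ll\abs SN\log^5N .
\end{equation}

\emph{The remaining indices.} Let $Z^{\rm tail}$ be the part of $Z$ with $\max(i,j)>N$. Let $s$ be an even integer nearest to $N/2$. On the pairs with $\min(i,j)>s$ we rotate the string by $s$, and on the other pairs we rotate it by $N$. In both cases, with probability $1-o(1)$, the two indices move into $[1,N]$, and the index which exceeded $N$ moves into a fixed interval of length $O(T^{2/3})$. In the first case the order of the indices is preserved, and in the second it is always reversed. The definition of $Z$ commutes with rotations. So \eqref{eq:err} and \eqref{eq:max} apply to the rotated strings, and give
\begin{equation}\label{eq:tail}
Z^{\rm tail}=Z'+Z'',\qquad\norm{Z'}_\square=\OP(T^{5/6}\log^3T),\qquad\sum\abs{Z''_{ij}}=\OP(T).
\end{equation}

Part (ii) follows from \eqref{eq:err}, \eqref{eq:max} and \eqref{eq:tail}, as there are $\OP(T^\delta)$ blocks. In (iii), partial summation and \eqref{eq:tail} show that $Z^{\rm tail}$ contributes $\OP(T)$. By \eqref{eq:err} we may replace the rest of $Z$ by $Z^\circ$. The coefficients of the polynomials $\varphi(sN/n,tN/n)$ converge in probability to those of $\varphi$, and each monomial on a triangle contributes $\OP(b_T)$ by Proposition \ref{prop:clt}. So we may replace $n$ by $N$. Proposition \ref{prop:clt} and the Cram\'er--Wold theorem now give (iii).
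\end{proof}

\section{Distributions of linking numbers and of the genus}\label{sec:link}

The statements of Theorem \ref{thm:main} on the genus and the crossing number follow from Proposition \ref{prop:exact} and Proposition \ref{prop:array}(iii) with $\varphi=1$.

\begin{proof}[Proof of Theorem \ref{thm:pair}]
We may take $A$ and $B$ independent, since $\Pb(A=B)\to0$. By Proposition \ref{prop:exact} we must sum the array $\kappa_0(\alpha_i,\beta_j)$. Couple the two strings with two independent Gauss sequences. The proof of \eqref{eq:err} applies, now without diagonal terms.

It remains to discard the pairs with an index beyond $N$. Each string consists of its first $N$ digits and a tail of length $\OP(T^{2/3})$, and rotation by $N$ brings the tail to the front. So \eqref{eq:rect} and the dyadic argument behind \eqref{eq:max} bound the contribution of these pairs by $\OP(T)$, as in \eqref{eq:tail}. The second case of Proposition \ref{prop:clt} finishes the proof.
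\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Put $f(\alpha)=\sum_{j\text{ odd}}\kappa_0(\alpha,\beta_j)$, with $j$ running over one period of $B$. By Proposition \ref{prop:exact} the numerator in the theorem is $\sum_{i\text{ even}}f(\alpha_i)$. Constants may now depend on $B$. By Lemma \ref{lem:kernel} and \eqref{eq:kappa},
\begin{equation}\label{eq:f}
\E f=0,\qquad f(\alpha)=-\frac{3}{\pi^2}\ell(B)\gamma(\alpha)+O(1).
\end{equation}
The oscillation of $f$ given $h\ge 2$ digits has $L^2$ norm $O(\theta^h)$. This is proved as in Lemma \ref{lem:kernel}, using that $\{\alpha\}$ and $\{\alpha'\}$ have bounded densities.

For a Gauss sequence the correlations of $f(\alpha_i)$ therefore decay exponentially, and the central limit theorem for functions of mixing sequences \cite[Theorem 21.1]{Bill} applies to $\sum_{i\le N,\ i\text{ even}}f(\alpha_i)$. We transfer this to $A$ by Lemma \ref{lem:couple}. The terms with $i\le N$ change by an amount which tends to zero in probability. The terms with $i>N$ contribute $\OP(T^{1/3}\log T)$, by rotation and the dyadic argument. Since $\ell(A)/T\to1$ in probability, we obtain the theorem with some $\sigma_B\ge0$.

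Suppose that $\sigma_B=0$. Since the correlations decay exponentially, the partial sums along a Gauss sequence are then bounded in $L^2$. Taking a weak limit of their Ces\`aro means gives $u\in L^2$ with $f(\alpha_j)=u(\alpha_j)-u(\alpha_{j+2})$. Fix $k$ and let $i\to\infty$ through even values. By mixing,
\[
\E\Big[\sum_{j\le2i,\ j\text{ even}}f(\alpha_j)\ \Big|\ a_i=k\Big]=\E\big[u(\alpha_2)-u(\alpha_{2i+2})\mid a_i=k\big]\longrightarrow0 .
\]
On the other hand, for even $j\ne i$ we have $\E[f(\alpha_j)\mid a_i=k]\ll\theta^{\abs{i-j}}$ uniformly in $k$. For $j>i$ this is \eqref{eq:mix}. For $j\le i-4$ we first approximate $f$ by a function of $(i-j)/2$ digits, and for $j=i-2$ we use \eqref{eq:f}. By \eqref{eq:f} the term $j=i$ is at most $-3\pi^{-2}\ell(B)\log k+O(1)$. For large $k$ this is a contradiction.

For the ordering by $\abs A$, define $F$ on sequences of letters as follows. Put $F(R\omega)=0$, and let $F(L\omega)$ be the number of shifts $R\omega'$ of the periodic word of $B$ with $\omega'<\omega$. Then $\lk(k_A,k_B)$ is the sum of $F$ over the shifts of $A$. The function $F$ is bounded, and it is constant on all but $O(1)$ cylinders of each length. Let $\mu_B>0$ be its mean for independent fair letters.

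Almost all words of a given large length are primitive. Replacing the periodic continuation of a random word by an independent continuation changes the sum by $O(1)$ in mean. So the same central limit theorem applies for each value of $\abs A$, and $\abs A\to\infty$ in probability. Finally, $F$ vanishes on sequences which begin with sufficiently many letters $L$. Conditioning on a run of $k$ letters $L$ therefore shifts the mean of the sum by $-k\mu_B+O(1)$. The argument above now gives $\tau_B>0$.
\end{proof}

\section{Vassiliev invariants as iterated sums}\label{sec:vass}

\subsection{Gauss diagram formulas}
Cut a knot diagram at a base point. Its \emph{Gauss diagram} is a line with one signed arrow for each crossing, pointing from the overpass to the underpass. We use the following theorem of Goussarov, Polyak and Viro \cite[Theorem 3.A]{GPV}. If $v$ is a real Vassiliev invariant of order $m$, there are real numbers $\pi(D)$, indexed by the signed arrow diagrams $D$ on a line with at most $m$ arrows, such that
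\begin{equation}\label{eq:gpv}
v(K)=\sum_D\pi(D)\,\langle D,K\rangle
\end{equation}
for every based knot diagram $K$. Here $\langle D,K\rangle$ counts the sets of arrows of $K$ which form a copy of $D$.

Let $\mathcal D_m$ be the set of diagrams with exactly $m$ arrows, all positive. For $D\in\mathcal D_m$ number the endpoints $1,\dots,2m$ along the line, and let the $r$th arrow go from $o(r)$ to $u(r)$. Let $\varphi_{D,r}(s,t)$ be the $(2m-2)$-dimensional volume of
\[
\{0<x_1<\dots<x_{2m}<1:\ x_{o(r)}=s,\ x_{u(r)}=t\}.
\]
This is an admissible function with integral $1/(2m)!$. Define
\begin{equation}\label{eq:cv}
c_v=\frac1{(2m)!}\sum_{D\in\mathcal D_m}\pi(D),\qquad
\varphi_v=\sum_{D\in\mathcal D_m}\pi(D)\sum_{r=1}^m\varphi_{D,r},\qquad\psi_v=\varphi_v^{\rm sym}.
\end{equation}
In view of Proposition \ref{prop:array}(iii), the rest of Theorem \ref{thm:main}, including the joint convergence, follows from the next statement.

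\begin{thm}\label{thm:linear}
With $\lambda=\lambda(A)$ we have
\[
v(k_A)=c_v\lambda^m+\lambda^{m-1}\sum_{i,j}\varphi_v\Big(\frac in,\frac jn\Big)Z_{ij}+\OP(T^{2m-1}).
\]
\end{thm}

\subsection{Linearization}
We use Proposition \ref{prop:array} with $\delta=1/(12m)$. We work on an event of probability close to one on which its bounds hold with fixed constants, and on which $n\asymp T$ and $a_1=O(1)$. All estimates below are deterministic on this event.

For $i$ even and $j$ odd put
\[
\nu_{ij}=\kappa(\alpha_i,\alpha_j),\qquad G_{ij}=\frac6{\pi^2}\gamma(\alpha_i)\gamma(\alpha_j),\qquad U_{ij}=\frac{4\lambda}{n^2},\qquad V=G-U .
\]
Thus $\nu=G+Z+H=U+V+Z+H$. The sums of $\gamma(\alpha_i)-\ell(A)/n$ over the indices of one parity in an interval are $O(T^{2/3})$, by Proposition \ref{prop:array}(i). Using this in one variable at a time bounds $V$, and altogether we have
\begin{equation}\label{eq:small}
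\norm V_\square\ll T^{5/3},\qquad\norm Z_\square\ll T\log^3T,\qquad\sum H_{ij}\ll T\log T .
\end{equation}
Moreover, for each of the arrays $Y\in\{\nu,G,U,V,Z,H\}$ and each block $S$,
\begin{equation}\label{eq:mass}
\sum_{i\in S\text{ or }j\in S}\abs{Y_{ij}}\ll T^{2-\delta}.
\end{equation}
This is clear for $G$, $U$, $V$ and $H$. It follows for $\nu\ge0$ from \eqref{eq:small}, and then for $Z$ from $\abs Z\le\nu+G+H$.

For $D\in\mathcal D_m$ define the iterated sum
\[
F_D(Y^1,\dots,Y^m)=\sum_{1\le i_1<\dots<i_{2m}\le n}\ \prod_{r=1}^mY^r_{i_{o(r)}i_{u(r)}}.
\]
If all arrows but the $r$th are fixed, the $r$th ranges over a rectangle intersected with a triangle. The sum over that arrow is then at most $\norm{Y^r}_\square$ in absolute value.

We take the closed Lorenz braid as the diagram of $k_A$, with the base point at the start of the first syllable.

\begin{lem}\label{lem:iter}
For $D\in\mathcal D_m$ we have
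\[
\langle D,k_A\rangle=F_D(\nu,\dots,\nu)+O(T^{2m-1}),\qquad
F_D(G,\dots,G)=\frac{\lambda^m}{(2m)!}+O(T^{2m-1}).
\]
\end{lem}
\begin{proof}
The sum $F_D(\nu,\dots,\nu)$ counts the copies of $D$ whose endpoints lie in distinct syllables. Let $d_i$ be the number of crossings on the $i$th syllable. The two ends of one crossing lie in different syllables, and there are $O(T^2)$ crossings. So the remaining copies number $O(T^{2m-4}\sum d_i^2)$. For $i\in S$ we have
\[
d_i\ll T\gamma(\alpha_i)+\norm Z_S+a_i+a_{i+1}.
\]
By Proposition \ref{prop:array},
\[
\sum_id_i^2\ll T^3+T^{1-\delta}\norm Z_\square\sum_S\norm Z_S+T^2\log^2T\ll T^3 .
\]
This proves the first formula.

For the second, attach to the index $i$ the interval $[t_i,t_{i+2})$, which has length $\gamma(\alpha_i)$. The intervals with odd index tile $[0,\ell(A)/2)$. Those with even index tile its translate by $\log\alpha_1=O(1)$. Points in these intervals are ordered like their indices, unless two indices differ by at most one. The $2m$-tuples of points for which that happens have volume $O(T^{2m-2}\sum\gamma(\alpha_i)^2)=O(T^{2m-1})$. Hence
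\[
F_D(G,\dots,G)=\Big(\frac6{\pi^2}\Big)^m\frac{(\ell(A)/2)^{2m}}{(2m)!}+O(T^{2m-1}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:higher}
Let $Y^1,\dots,Y^m\in\{U,V,Z,H\}$. Assume that at least two of them differ from $U$, and that at least one is $Z$ or $H$. Then $F_D(Y^1,\dots,Y^m)=o(T^{2m-1})$.
\end{lem}
\begin{proof}
Suppose first that one argument is $H$. Sum first over the arrow of another argument different from $U$, and take absolute values in all other arrows. By \eqref{eq:small} and \eqref{eq:mass} we get $O(T^{5/3}\cdot T\log T\cdot T^{2m-4})$, which suffices.

Otherwise one argument is $Z$, and we call its arrow \emph{distinguished}. Another argument is $V$ or $Z$. Consider the terms in which no block contains endpoints of two different arrows. Once we choose the blocks of the $2m$ endpoints, the sum factors over the arrows. So these terms contribute
\[
\ll T^{2m\delta}\cdot T\log^3T\cdot T^{5/3}\cdot T^{2m-4}=T^{2m-7/6}\log^3T .
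\]

In the remaining terms, fix the $m-1$ undistinguished arrows. The choices in which two of them have endpoints in a common block have total absolute weight $O(T^{2m-2-\delta})$, by \eqref{eq:mass}. For each such choice the sum over the distinguished arrow is at most $\norm Z_\square$. These terms contribute $O(T^{2m-1-\delta}\log^3T)$.

For any other choice, the distinguished arrow must have an endpoint in one of the at most $2m-2$ blocks already occupied. Its range is then a disjoint union of $O(1)$ rectangles, intersected with a triangle, each with one side inside an occupied block $S$. The sum over such a piece is at most $\norm Z_S$. By \eqref{eq:mass} and Proposition \ref{prop:array}(ii) the total is
\[
\ll T^{2m-2-\delta}\sum_S\norm Z_S\ll T^{2m-1-\delta/2}\log^3T .\qedhere
\]
\end{proof}

The array $H$ typically has mass of order $T\log T$, which is larger than $b_T$. The first Reidemeister move shows that this mass is invisible to $v$.

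\begin{lem}\label{lem:diag}
Both one-sided limits $\varphi_v(s,s\pm)$ vanish for $0<s<1$.
\end{lem}
\begin{proof}
Take a sequence of strings with $T\to\infty$ which satisfy the bounds above. By \eqref{eq:small} the measures $\lambda^{-1}\sum\nu_{ij}\delta_{(i/n,j/n)}$ converge weakly to Lebesgue measure on the unit square.

Fix $0<\varepsilon<1$, and insert $\lfloor\varepsilon\lambda\rfloor$ consecutive positive kinks after the syllable with index $\lfloor sn\rfloor$. A positive kink can be drawn with its overpass either before or after its underpass. We make the same choice for all the kinks, corresponding to the sign $\pm$.

The left side of \eqref{eq:gpv} does not change. On the right side, the copies of diagrams in $\mathcal D_m$ which use exactly one kink add $\varepsilon\lambda^m(\varphi_v(s,s\pm)+o(1))$, by the weak convergence. The copies which use at least two kinks add $O(\varepsilon^2\lambda^m)$. Diagrams with fewer than $m$ arrows add $O(\lambda^{m-1})$. Divide by $\varepsilon\lambda^m$, let $T\to\infty$, and then let $\varepsilon\to0$.
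\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
All crossings of $k_A$ are positive, and the diagrams with fewer than $m$ arrows contribute $O(T^{2m-2})$ to \eqref{eq:gpv}. For $D\in\mathcal D_m$ expand $F_D(\nu,\dots,\nu)-F_D(G,\dots,G)$ by multilinearity. Lemmas \ref{lem:iter} and \ref{lem:higher} give
\[
\langle D,k_A\rangle=\frac{\lambda^m}{(2m)!}+\sum_{r=1}^mF_D(U,\dots,Z+H,\dots,U)+O(T^{2m-1}),
\]
with $Z+H$ in the $r$th place. The sum over the arrows carrying $U$ is a Riemann sum, so the $r$th term equals
\[
\lambda^{m-1}\sum_{i,j}\Big(\varphi_{D,r}\Big(\frac in,\frac jn\Big)+O\Big(\frac1T\Big)\Big)(Z_{ij}+H_{ij}).
\]
By \eqref{eq:mass} the error contributes $O(T^{2m-1})$. Multiply by $\pi(D)$ and sum over $D$.

It remains to remove $H$. This array is supported on $\abs{i-j}=1$, apart from the entry $H_{n1}=a_1$. By Lemma \ref{lem:diag} we have $\varphi_v(i/n,j/n)\ll1/T$ when $\abs{i-j}=1$. So $H$ contributes $O(\lambda^{m-1}\log T)$, and the proof is complete.
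\end{proof}

\begin{example}\label{ex:casson}
Polyak and Viro \cite{PV} showed that the Casson invariant $v_2$ counts, with signs, the copies of a single diagram with two interlaced arrows. Hence $c_{v_2}=1/24$. For $s<t$, the arrow with endpoints $1,3$ contributes $(t-s)(1-t)$ to $\psi_{v_2}(s,t)$, and the arrow with endpoints $2,4$ contributes $s(t-s)$. So
\[
\psi_{v_2}(s,t)=\abs{t-s}(1-\abs{t-s}),\qquad\iint\psi_{v_2}=\frac16,\qquad\frac12\iint\psi_{v_2}^2=\frac1{60}.
\]
We have $g^2/6=\lambda^2/24+\lambda(2g-\lambda)/12+\OP(b_T^2)$. By Theorem \ref{thm:main} the left side of \eqref{eq:casson} therefore converges to $\mathcal G(\psi_{v_2}-1/6)$. This variable has variance $1/60-1/72=1/360$. It is independent of $\mathcal G(2)$, because $\psi_{v_2}-1/6$ has integral zero.
\end{example}

\end{document}
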